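# Retarded correlators across the light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic thermal correlators were recently found to grow with anomalous powers of the frequency at light-like momenta. We obtain the full large frequency behaviour of which these powers are the first term. For a scalar primary in a planar or hyperbolic $AdS_{d+1}$ black hole of any charge, we prove an asymptotic expansion to all orders. It is uniform for bounded $k/\omega$, from time-like through light-like to space-like momenta. We also determine the spectral function with uniformly small relative error, including where it is exponentially small. For spherical horizons both results hold on and outside the light cone. On the cone we find the amplitude, the phase and the first corrections in closed form. For planar horizons the amplitude depends on the state only through the enthalpy. For curved horizons the leading power is independent of the temperature, and on the sphere the spectral function decays exponentially. Finally we obtain the amplitudes in the three channels of the stress tensor and a light-like shear sum rule.

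## 1 Introduction

Retarded correlators at light-like momenta determine the rates at which a plasma emits photons and gravitons. In holographic theories they follow from a wave equation in a black hole background [1–3]. Consider a scalar primary of dimension $\Delta=\frac d2+\nu$ with $\nu>0$, and let $p^2=\omega^2-k^2$. On a curved boundary, $k^2$ is the eigenvalue of minus the spatial Laplacian. At large $\omega$ and generic $k/\omega$ the correlator approaches its vacuum form $(-p^2)^\nu$, which vanishes on the light cone.

David and Schwarze [4] found that on the cone the correlator scales as $\omega^{4\nu/(d+2)}$ for planar horizons, and as $\omega^{\nu}$ for spherical and hyperbolic horizons. Their general argument is a leading order WKB matching. It gives the exponents, but no amplitude, no error estimate and no interpolation to generic momenta. For charged planar black holes they verified its assumptions only for $d>4$.

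In this paper we solve the large frequency problem uniformly across the cone. We set the $AdS$ radius to one and consider

$$
ds^2=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}{f}+d\Sigma_\kappa^2\Big),\qquad f=1+\kappa z^2-\mu z^d+q^2z^{2d-2}. \tag{1.1}
$$

Here $d\ge3$ and $\kappa=0,\pm1$. The first positive zero $z_h$ of $f$ is the horizon, which may be extremal. Near the boundary $1-f\simeq hz^n$, where

$$
(n,h)=(d,\mu)\ \text{ for }\kappa=0,\qquad (n,h)=(2,-\kappa)\ \text{ for }\kappa=\pm1 .
$$

We put $N=n+2$ and $a=2\nu/N$, and introduce a scale $\Lambda$ and two ratios,

$$
\Lambda^N=|p^2|^{N/2}+|h|k^2,\qquad \alpha=\frac{p^2}{\Lambda^2},\qquad \beta=\frac{hk^2}{\Lambda^N}. \tag{1.2}
$$

The background is held fixed, and $\omega\to\infty$ in the domain

$$
0\le k\le L\omega\quad(\kappa=0,-1),\qquad\qquad \omega\le k\le L\omega\quad(\kappa=1), \tag{1.3}
$$

where $L>1$ is arbitrary. In this limit $\Lambda\to\infty$. We write $G^R=\mathcal G/16\pi G_N$, with the sign convention of [4].

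Our first result is that for every $M$, uniformly in (1.3),

$$
\mathcal G=\Lambda^{2\nu}\Big[\sum_{j=0}^{M-1}\frac{F_j(\alpha,\beta)}{\Lambda^{j}}+O(\Lambda^{-M})\Big]+2\nu\,\mathcal C\log\Lambda . \tag{1.4}
$$

The $F_j$ are continuous functions, which we construct recursively. $\mathcal C$ is a real polynomial in $p^2$ and $k^2$ that vanishes unless $2\nu$ is an integer.

The second result is that, again uniformly,

$$
\operatorname{Im}\mathcal G=R(\alpha,\beta)\,\Lambda^{2\nu}e^{-2S}\,\big(1+o(1)\big),\qquad
S=\int_{k^2f>\omega^2}\frac{dz}{f}\sqrt{k^2f-\omega^2}, \tag{1.5}
$$

where the integral runs over $0<z<z_h$ and $R$ is continuous and strictly positive.

On the cone, define $\Omega$ by $\Omega^N=-h\omega^2/N^2$, with $\arg\Omega=-\pi/N$ for $h>0$ and $\Omega>0$ for $h<0$. The leading terms are then

$$
\mathcal G\simeq\mathcal G_0\equiv2\nu\,\frac{\Gamma(-a)}{\Gamma(a)}\,\Omega^{2\nu},\qquad\qquad
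\operatorname{Im}\mathcal G\simeq\frac{\pi N}{\Gamma(a)^2}\,|\Omega|^{2\nu}e^{-2S}. \tag{1.6}
$$

The first formula holds for non-integer $a$ and the second for all $a$. This proves the exponents of [4] for every charge and every $d\ge3$. It also shows that on the sphere, where $S\propto\omega$, the power law belongs to the real part alone.

Let us compare with earlier work.

- The $\omega^{2/3}$ law for the $d=4$ current correlator, with its coefficient, is in [2].
- The leading near-cone scaling equation, our (2.6) for $\kappa=0$, is not new. Versions of it appear for currents [5, 6], for the stress tensor [7], for quasinormal modes at large momentum [8, 9], and in $AdS$ plane waves [6, 10].
- Exponential suppression by tunnelling is known at space-like momenta [1, 5, 6] and at large spin [8, 11, 12].
- High frequency limits at fixed $k$ or fixed $k/\omega$ are studied in [13], and an exact WKB analysis of large momentum quasinormal modes is given in [14].

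What we add is one expansion, to all orders and with controlled errors, that connects these regimes, together with its consequences on the cone. Our tools are complex scaling, as used for black holes in [15], and Liouville–Green error bounds [16].

Section 2 proves (1.4) and (1.5). Sections 3 and 4 evaluate them on the cone for planar and curved horizons. Section 5 treats the stress tensor and the sum rule. Section 6 compares with exact solutions, and section 7 concludes. Appendix A contains the estimates on the background.

## 2 The correlator across the light cone

Take a minimally coupled scalar with $m^2=\nu^2-d^2/4$. Write its radial profile as $z^{(d-1)/2}\psi$ and use the tortoise coordinate $x=\int_0^z dz/f$. The wave equation becomes

$$
\psi''+(Q-V)\psi=0,\qquad Q=p^2+k^2H,\qquad H=1-f, \tag{2.1}
$$

$$
V=f\Big[\frac{(d^2-1)f}{4z^2}-\frac{(d-1)\,\partial_zf}{2z}+\frac{m^2}{z^2}\Big].
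$$

We use only the following properties, which are verified in appendix A.

- **(A)** The functions $g=H/(hx^n)$ and $v=x^2V$ are holomorphic at $x=0$ and in a sector $|\arg x|\le\theta_0$. They are real for real $x$, with $g(0)=1$ and $v(0)=\nu^2-\frac14$.
- **(B)** In this sector $f$ and $V$ are $O(|x|^{-2})$ at infinity.
- **(C)** For $\kappa\le0$, $H'>0$ on $(0,\infty)$. For $\kappa=1$, $H$ has a single positive zero $x_*$, and $H'>0$ on $[x_*,\infty)$.

The ingoing solution is defined by $\psi_{\rm in}\simeq e^{i\omega x}$ as $x\to\infty$. By (B), its Volterra equation converges along every ray with $0\le\arg x<\theta_0$. Hence $\psi_{\rm in}$ continues to these rays with the same asymptotic form.

At the boundary the Frobenius solutions are

$$
u_+=x^{\frac12+\nu}(1+\dots),\qquad u_-=x^{\frac12-\nu}(1+\dots)+\mathcal C\,u_+\log x .
$$

For integer $2\nu$ we omit the power $x^{\frac12+\nu}$ from the first series in $u_-$. Other choices, such as expanding in $z$, change the correlator by a real contact polynomial. Writing $\psi_{\rm in}=Au_-+Bu_+$, we have

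$$
\mathcal G=2\nu\,\frac BA,\qquad\qquad \operatorname{Im}\mathcal G=\frac{\omega}{|A|^2}. \tag{2.2}
$$

The second equation expresses conservation of the flux $\operatorname{Im}(\bar\psi\psi')$.

### 2.1 WKB analysis on a complex ray

On the real axis, a turning point emerges from the boundary as $k$ crosses $\omega$. We avoid it by working on the ray $x=re^{i\theta}$. Appendix A shows that for every sufficiently small $\theta>0$, throughout (1.3),

$$
\theta\le\arg\big(e^{2i\theta}Q\big)\le2\pi-\theta,\qquad |Q|\ge c\,\big(|p^2|+k^2\min(r,1)^n\big). \tag{2.3}
$$

Here and below, $c$ and $C$ are positive constants independent of $\omega$ and $k$. We fix such a $\theta$ with $N\theta<\pi/2$.

Let $\epsilon=1/\Lambda\le1$ and $y=\Lambda x=te^{i\theta}$, so that from now on $t$ is the scaled distance along the ray. Equation (2.1) becomes

$$
\partial_t^2\psi=\Big(U+\frac{v(\epsilon y)}{t^2}\Big)\psi,\qquad U=-e^{2i\theta}\big[\alpha+\beta y^ng(\epsilon y)\big]. \tag{2.4}
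$$

The triples $(\epsilon,\alpha,\beta)$ arising from (1.3), together with their limits at $\epsilon=0$, form a compact set. The limits fill the arc

$$
|\alpha|^{N/2}+|\beta|=1,\qquad \beta\ge0\ \ (\kappa\le0),\qquad \alpha,\beta\le0\ \ (\kappa=1). \tag{2.5}
$$

At $\epsilon=0$ we obtain the scaling equation

$$
\partial_y^2\psi+\Big(\alpha+\beta y^n-\frac{\nu^2-\frac14}{y^2}\Big)\psi=0 . \tag{2.6}
$$

By (A), (B) and Cauchy's estimate, $|x^jH^{(j)}|\le C\min(r,1)^n$ for $j=1,2$. Together with (2.3), this gives for $t\ge1$

$$
|\arg U|\le\pi-\theta,\qquad |U|\ge c,\qquad |\partial_t^jU|\le C|U|\,t^{-j}\quad(j=1,2). \tag{2.7}
$$

These bounds pass to the limit $\epsilon=0$. In particular $\operatorname{Re}\sqrt U\ge c$ for the principal root.

We look for a decaying solution in the Liouville–Green form [16]

$$
\hat\psi=U^{-1/4}\exp\Big(-\int_0^t\sqrt U\,dt'\Big)(1+\eta). \tag{2.8}
$$

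Substitution shows that (2.4) is solved if

$$
\eta(t)=\frac12\int_t^\infty\Big(1-e^{-2\int_t^{t'}\sqrt U}\Big)E(t')\big(1+\eta(t')\big)dt',\qquad
E=\frac{v}{t^2\sqrt U}-U^{-1/4}\partial_t^2U^{-1/4}.
$$

The factor in the first bracket has modulus at most 2, and $|E|\le C/t^2$ by (2.7). Iteration therefore converges and gives $|\eta|\le e^{C/t}-1$. By dominated convergence, $\hat\psi$ and $\partial_t\hat\psi$ are continuous in $(\epsilon,\alpha,\beta)$, including at $\epsilon=0$.

Now fix a large $t_0$, independent of the parameters. For $t\ge t_0$ we have $|\eta|\le\frac12$, and the variation of $U^{-1/4}$ is slow compared with the exponential. Hence for some $\gamma>0$

$$
\big|\hat\psi(t'')/\hat\psi(t')\big|\le Ce^{-\gamma(t''-t')},\qquad t''\ge t'\ge t_0 . \tag{2.9}
$$

For $\epsilon>0$, both $\hat\psi$ and $\psi_{\rm in}$ decay along the ray, as do their derivatives. Their Wronskian thus vanishes, and they are proportional.

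### 2.2 The expansion to all orders

Expand the potential in (2.4) as $\sum_i\epsilon^iU_i(t)$. The functions $g$ and $v$ are holomorphic at the origin and bounded on the ray. So for all $t\ge1$ we have $|U_i|\le Ct^{i+n}$, and the remainder after $l$ terms is at most $C\epsilon^lt^{l+n}$.

Let $u=\hat\psi/\hat\psi(t_0)$, and let $u_0$ be this function at $\epsilon=0$. For $j\ge1$ define

$$
u_j(t)=-u_0(t)\int_{t_0}^t\frac{dt'}{u_0(t')^2}\int_{t'}^\infty dt''\,u_0\sum_{i=1}^jU_i\,u_{j-i}. \tag{2.10}
$$

These functions vanish at $t_0$ and obey $\partial_t^2u_j=\sum_{i=0}^jU_iu_{j-i}$. By (2.9) and induction, $u_j/u_0$ is bounded by a fixed power of $t$, uniformly on the arc (2.5). The $u_j$ and their derivatives are continuous in $(\alpha,\beta)$.

The partial sum $u^{(M)}=\sum_{j<M}\epsilon^ju_j$ therefore solves (2.4) up to a residual

$$
\sigma_M=\Big(-\partial_t^2+U+\frac v{t^2}\Big)u^{(M)},\qquad |\sigma_M|\le C\epsilon^Mt^{C}e^{-\gamma t},
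$$

where $C$ depends on $M$. Both $u$ and $u^{(M)}$ equal one at $t_0$, and $|u|\le C$ by (2.9). Green's identity gives

$$
\partial_tu^{(M)}(t_0)-\partial_tu(t_0)=\int_{t_0}^\infty u\,\sigma_M\,dt=O(\epsilon^M). \tag{2.11}
$$

Thus the Cauchy data of $u$ at $t_0$ have a uniform expansion to all orders.

**Near boundary solutions.** Let $\hat u_\pm$ be the Frobenius solutions normalised in the variable $y$,

$$
\hat u_+=\Lambda^{\frac12+\nu}u_+,\qquad \hat u_-=\Lambda^{\frac12-\nu}\big(u_-+\mathcal C\,u_+\log\Lambda\big).
$$

Their series converge at $t=t_0$ for small $\epsilon$, and are holomorphic in $(\epsilon,\alpha,\beta)$. Write $\hat\psi=\hat A\hat u_-+\hat B\hat u_+$ and denote the Wronskian by $[\cdot,\cdot]$. Then

$$
\mathcal G=2\nu\Lambda^{2\nu}\frac{\hat B}{\hat A}+2\nu\,\mathcal C\log\Lambda,\qquad
\frac{\hat B}{\hat A}=-\frac{[u,\hat u_-]}{[u,\hat u_+]}\bigg|_{t=t_0}. \tag{2.12}
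$$

It remains to show that the denominator is non-zero at $\epsilon=0$. If it vanished, $u_0$ would behave as $t^{\frac12+\nu}$ at the origin. Multiplying its equation by $\bar u_0$ and integrating over $(0,\infty)$ would give

$$
\int\Big(|\partial_tu_0|^2+\frac{\nu^2-\frac14}{t^2}|u_0|^2\Big)-\alpha e^{2i\theta}\int|u_0|^2-\beta e^{iN\theta}\int t^n|u_0|^2=0 . \tag{2.13}
$$

The first term is strictly positive by Hardy's inequality. The phases of the three terms are as follows.

| Case | Phases |
|---|---|
| $\kappa\le0,\ \alpha\ge0$ | $0,\ 2\theta-\pi,\ N\theta-\pi$ |
| $\kappa\le0,\ \alpha\le0$ | $0,\ 2\theta,\ N\theta-\pi$ |
| $\kappa=1$ | $0,\ 2\theta,\ 4\theta$ |

In each case they lie in an interval shorter than $\pi$, so (2.13) is impossible. By compactness the denominator is bounded away from zero for small $\epsilon$.

Inserting (2.11) in (2.12) proves (1.4). The $F_j$ are the coefficients of $2\nu\hat B/\hat A$ in powers of $\epsilon$. By construction, $F_j$ involves only the Taylor coefficients of $g$ and $v$ up to order $j$.

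The leading function $F_0$ is the response of (2.6). For $\beta>0$, rotating $y$ by $e^{i\pi/N}$ turns (2.6) into the radial oscillator with potential $y^n$ and energy $\alpha\beta^{-2/N}e^{2\pi i/N}$. So $F_0$ is a ratio of spectral determinants of the kind studied in [17].

### 2.3 The spectral function

The expansion (1.4) cannot resolve an exponentially small imaginary part. For that we use the second equation in (2.2).

Let $P=\sqrt Q$ be the root with $\sqrt U=-ie^{i\theta}P/\Lambda$. Then $P\to\omega$ at infinity. Comparing (2.8) with $e^{i\omega x}$ gives, up to a constant phase,

$$
\psi_{\rm in}=\Big(\frac\omega\Lambda\Big)^{1/2}e^{-i\Phi}\,\hat\psi,\qquad \Phi=\int_0^{\infty e^{i\theta}}(P-\omega)\,dx .
$$

Since (2.3) holds for all smaller angles too, $Q$ has no zeros between the ray and the real axis. By (B) we may rotate the contour onto the real axis from above. There $P$ is real where $Q>0$, and $P=i|Q|^{1/2}$ where $Q<0$. Hence $\operatorname{Im}\Phi=S$, and

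$$
|A|^2=\omega\,\Lambda^{-2\nu}e^{2S}\,|\hat A|^2 .
$$

We have shown that $\hat A$ is continuous up to $\epsilon=0$ and non-zero there. On a compact set this continuity is uniform. This proves (1.5), with

$$
R(\alpha,\beta)=\big|\hat A(\epsilon=0,\alpha,\beta)\big|^{-2}. \tag{2.14}
$$

### 2.4 The two ends of the crossover

**Light-like case.** At $\alpha=0$ the scaling equation is of Bessel type. In the variable $x$, its decaying solution with unit source is

$$
\psi_0=\frac{2\,\Omega^\nu}{\Gamma(a)}\sqrt x\,K_a(\tau),\qquad \tau=2(\Omega x)^{N/2}. \tag{2.15}
$$

For non-integer $a$, the small argument expansion

$$
2K_a(\tau)=\Gamma(a)(\tau/2)^{-a}(1+\dots)+\Gamma(-a)(\tau/2)^a(1+\dots)
$$

gives $\Lambda^{2\nu}F_0=\mathcal G_0$. On the cone, $\mathcal C$ has degree at most $a$ in $\omega^2$, since each factor of $\omega^2$ in the Frobenius recursion comes with at least $N$ powers of $x$. The logarithm in (1.4) is therefore subleading unless $a$ is an integer.

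At large argument $K_a\simeq\sqrt{\pi/2\tau}\,e^{-\tau}$. Comparing (2.15) with (2.8) then gives $R\Lambda^{2\nu}=\pi N|\Omega|^{2\nu}/\Gamma(a)^2$ for all $a>0$. This establishes (1.6).

**Generic case.** At $\beta=0$ the same calculation applies with $N\to2$, $a\to\nu$ and $\Omega^2\to-p^2/4$. It gives the vacuum correlator, and

$$
\operatorname{Im}\mathcal G\simeq\frac{2\pi}{\Gamma(\nu)^2}\Big(\frac{|p^2|}{4}\Big)^{\nu}e^{-2S}.
$$

Since $F_0$ and $R$ are continuous, the light-like forms hold whenever $|p^2|\ll k^{4/N}$, and the generic forms whenever $|p^2|\gg k^{4/N}$.

## 3 Light-like limit for planar horizons

For $\kappa=0$ and $k=\omega$ we have $S=0$, and

$$
\mathcal G_0=2\nu\,\frac{\Gamma(-a)}{\Gamma(a)}\Big(\frac{-i\sqrt\mu\,\omega}{d+2}\Big)^{2a},\qquad a=\frac{2\Delta-d}{d+2}. \tag{3.1}
$$

The enthalpy density of (1.1) is $\mathcal E+\mathcal P=d\mu/16\pi G_N$. At fixed enthalpy, the leading term is thus independent of the charge, up to and including extremality.

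The exponents in the Taylor series of $g$ and $v$ are sums of multiples of $d$ and $d-2$. For $q=0$ they are multiples of $d$. Only these values of $j$ occur in (1.4).

We now compute the first corrections, taking $2\nu$ non-integer. Let $Q-V$ be perturbed by $\delta T=x^{r-2}$. Let $\psi_1$ be the resulting decaying change in $\psi_0$, with the source held fixed. Then

$$
[\psi_0,\psi_1](x)=\int_x^\infty\delta T\,\psi_0^2\,dx' .
$$

As $x\to0$, the constant term on the left is $\delta\mathcal G$. The constant term on the right is the integral from zero, continued analytically in $r$. The standard Mellin transform of $K_a^2$ gives

$$
\delta\mathcal G=\frac{\Omega^{2\nu-r}}{N}\,\mathcal J\Big(\frac rN\Big),\qquad
\mathcal J(s)=\frac{\Gamma(s)^2\,\Gamma(s+a)\,\Gamma(s-a)}{\Gamma(a)^2\,\Gamma(2s)} . \tag{3.2}
$$

This formula holds for all three horizon topologies.

**Charged black holes.** The first perturbation is $\delta T=-q^2\omega^2x^{2d-2}$. Using $\mu\omega^2=-N^2\Omega^N$, we obtain

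$$
\mathcal G=\mathcal G_0+\frac{Nq^2}{\mu}\,\mathcal J\Big(\frac{2d}N\Big)\Omega^{2\nu-d+2}+O\big(|\Omega|^{2\nu-\min(d,\,2d-4)}\big). \tag{3.3}
$$

The charge enters at relative order $\omega^{-2(d-2)/(d+2)}$. This tends to zero also for $d=3$ and $d=4$, the cases left open in [4].

**Neutral black holes.** Substituting $z=x-\mu x^{d+1}/(d+1)+\dots$ in (2.1) gives

$$
\delta T=-\frac{d}{d+1}\,\mu^2\omega^2x^{2d}+\frac{d-1}{d+1}\,m^2\mu\,x^{d-2}. \tag{3.4}
$$

The two terms contribute at the same order. We combine them using

$$
\mathcal J(s+1)=\frac{s(s^2-a^2)}{2(2s+1)}\mathcal J(s),\qquad N^2(s^2-a^2)=-4m^2\quad\text{at } s=\frac dN .
$$

The result is

$$
\mathcal G=\mathcal G_0+\frac{d-2}{3d+2}\,\frac{m^2\mu}{N}\,\mathcal J\Big(\frac dN\Big)\Omega^{2\nu-d}+O\big(|\Omega|^{2\nu-2d}\big). \tag{3.5}
$$

## 4 Spherical and hyperbolic horizons

Now $N=4$ and $a=\nu/2$. On the cone, $\Omega^2=\omega/4$ for the sphere and $\Omega^2=-i\omega/4$ for hyperbolic space.

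The parameters of the black hole first enter $g$ through the term $(\mu/h)x^{d-2}$, and they enter $v$ only at order $x^d$. So the $F_j$ with $j<d-2$ are independent of $\mu$ and $q$. The first dependence on the state comes from $\delta T=\mu\omega^2x^d$. For non-integer $2\nu$, (3.2) gives

$$
\mathcal G=2\nu\frac{\Gamma(-\frac\nu2)}{\Gamma(\frac\nu2)}\,\Omega^{2\nu}+\dots+4\kappa\mu\,\mathcal J\Big(\frac{d+2}4\Big)\Omega^{2\nu-d+2}+O\big(|\Omega|^{2\nu-d+1}\big). \tag{4.1}
$$

The dots stand for terms independent of $\mu$ and $q$. The power $\omega^\nu$ is therefore an effect of the curvature of the boundary. The mass of the black hole appears only at relative order $\omega^{-(d-2)/2}$.

For $\kappa=-1$ there is no barrier on the cone, and the spectral function grows as $\omega^\nu$. For $\kappa=1$ we have $f>1$ near the boundary. The wave is then not carried from the horizon by a pure phase, as the WKB argument of [4] assumes, but has to tunnel. At $\omega^2=l(l+d-2)$, equation (1.6) gives

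$$
\operatorname{Im}\mathcal G=\frac{4\pi}{\Gamma(\frac\nu2)^2}\Big(\frac\omega4\Big)^{\nu}e^{-2\omega s_*}\big(1+o(1)\big),\qquad
s_*=\int_0^{z_*}\frac{\sqrt{f-1}}{f}\,dz, \tag{4.2}
$$

where $z_*\in(0,z_h)$ solves $f(z_*)=1$.

For the neutral black hole in $d=4$, put $r_h=1/z_h$, so that $\mu=r_h^2(1+r_h^2)$. The substitution $w^2=1-\mu z^2$ yields

$$
s_*=\int_0^1\frac{w^2\,dw}{(r_h^2+w^2)(1+r_h^2-w^2)}
=\frac{\sqrt{1+r_h^2}\,\operatorname{arcsinh}(1/r_h)-r_h\arctan(1/r_h)}{1+2r_h^2}. \tag{4.3}
$$

## 5 Light-like stress tensor correlators

Consider the neutral planar black hole with $d\ge4$. Label the scalar, shear and sound channels by $b=1,2,3$. The light-like equations for these channels in section 4 of [4], written in terms of $z$, are

$$
z^{bd-1}\partial_z\big(z^{1-bd}f\,\partial_zZ\big)+\Big[\omega^2\frac{1-f}{f}-\delta_{b3}\,d^2\mu z^{d-2}\Big]Z=0 . \tag{5.1}
$$

Setting $Z=z^{(bd-1)/2}\psi$ gives (2.1) with the same $H$ and with $\nu=bd/2$. The new potential satisfies (A) and (B), so section 2 applies on the line $k=\omega$.

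Let $\mathcal G^{(b)}$ be $bd$ times the ratio of the coefficients of $z^{bd}$ and $z^0$ in the ingoing solution. Then

$$
\operatorname{Im}\mathcal G^{(b)}=\frac{\pi(d+2)}{\Gamma(a_b)^2}\Big(\frac{\sqrt\mu\,\omega}{d+2}\Big)^{2a_b}\Big[1+O\big(\omega^{-\frac{2d}{d+2}}\big)\Big],\qquad a_b=\frac{bd}{d+2}. \tag{5.2}
$$

This includes the sound channel in $d=4$, where $a_3=2$ and the real part contains a logarithm.

In the scalar channel, $\rho=\operatorname{Im}\mathcal G^{(1)}/16\pi G_N$ is the spectral function of a shear stress component transverse to the momentum. It controls the emission of gravitational waves, and was computed numerically in [3]. Call its leading term $\rho_\infty$. For $\mathcal N=4$ Yang–Mills, $\mu=(\pi T)^4$ and $16\pi G_N=8\pi^2/N_c^2$, so

$$
\rho_\infty=\frac{3N_c^2}{4\pi\,\Gamma(\frac23)^2}\Big(\frac{\pi^2T^2\omega}{6}\Big)^{4/3}. \tag{5.3}
$$

### 5.1 A sum rule on the light cone

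The shear sum rule at $k=0$ is due to [18], and dispersion relations along the cone were used for photons in [19]. Our expansion gives a shear sum rule at $k=\omega$.

For $b=1$ we have $m^2=0$ and $\mathcal C=0$, and only the first term of (3.4) survives. Its integral (3.2) converges and equals $\mu d^3/[(d+1)(3d+2)]$. We must also convert from the expansion in $x$ to the expansion in $z$. Since

$$
z^{\frac{1-d}2}=x^{\frac{1-d}2}\Big(1+\frac{(d-1)\,\mu x^d}{2(d+1)}+\dots\Big),
$$

this subtracts $\mu d(d-1)/[2(d+1)]$. Altogether,

$$
D(\omega)\equiv\mathcal G^{(1)}-\mathcal G_0=-\frac{\mu\,d(d-2)}{2(3d+2)}+O\big(|\omega|^{-\frac{2d}{d+2}}\big). \tag{5.4}
$$

This estimate holds uniformly in the closed upper half plane. To see this, take $k=\omega$ with $0\le\arg\omega\le\pi/2$, so that $Q=\omega^2H$. Appendix A gives $-\theta\le\arg H\le C\theta$ on the ray, so (2.3) still holds with $|k|^2$ in place of $k^2$. The two remaining terms in (2.13) have phases $0$ and $2\arg\omega+N\theta-\pi$, and cannot cancel. The proof of section 2.2 thus goes through. The other quadrant follows from $D(-\bar\omega)=\overline{D(\omega)}$.

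Next, $D$ has no poles for $\operatorname{Im}\omega>0$. An ingoing solution with $Z(0)=0$ would satisfy

$$
\int_0^{z_h} z^{1-d}f\,|\partial_zZ|^2dz=\mu\omega^2\int_0^{z_h}\frac{z}{f}\,|Z|^2dz,
$$

which forces $\omega$ to be real. Real poles with $\omega\neq0$ are excluded by flux conservation. Near $\omega=0$ the ingoing solution is analytic in $\omega$ and reduces to a constant, so $D=O(|\omega|)$.

Integrating $D/\omega$ around the upper half plane now gives

$$
\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\,\big[\rho(\omega,k=\omega)-\rho_\infty(\omega)\big]=\frac{d-2}{2(3d+2)}\,(\mathcal E+\mathcal P). \tag{5.5}
$$

In $d=4$ the right hand side is $(\mathcal E+\mathcal P)/14$.

## 6 Comparison with exact results

The following checks are independent of the derivation above.

**BTZ and hyperbolic black holes.** For the BTZ black hole with $2\pi T=1$, and for the hyperbolic black hole with $\mu=q=0$, the exact correlators in [4] give on the cone

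$$
\frac BA\simeq\frac{\Gamma(-\nu)\,\Gamma(\frac{1+\nu}2)}{\Gamma(\nu)\,\Gamma(\frac{1-\nu}2)}\,(-i\omega)^\nu=\frac{\Gamma(-\frac\nu2)}{\Gamma(\frac\nu2)}\Big(\frac{-i\omega}{4}\Big)^{\nu}.
$$

The last step is the duplication formula. This agrees with (4.1), and with (3.1) at $d=2$. The BTZ correlator has no relative correction of order $1/\omega$, which matches the factor $d-2$ in (3.5).

**Large $d$.** Put $\mu=1$, $s=\Delta/d$, $\hat\omega=\omega/2\pi T$ and $\xi=-i\hat\omega/2$. The exact result of [4] and its Stirling expansion are

$$
\frac BA=\frac{\Gamma(-a)}{\Gamma(a)}\,\frac{\Gamma(s+\xi)^2}{\Gamma(1-s+\xi)^2}=\frac{\Gamma(-a)}{\Gamma(a)}\,\xi^{2a}\Big[1-\frac{a\,s(s-1)}{3\xi^2}+\dots\Big],\qquad a=2s-1 .
$$

In this limit $\Omega^d\to\xi^2$ and $\mathcal J(d/N)\to-a^2\Gamma(-a)/\Gamma(a)$. So (3.5) reproduces both terms.

In the scalar channel of the stress tensor, the large $d$ solution gives

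$$
\frac1d\operatorname{Im}\mathcal G^{(1)}=\frac{\pi\hat\omega^2}{4}\coth\frac{\pi\hat\omega}2 .
$$

The left side of (5.5), divided by the enthalpy, becomes

$$
\int_0^\infty\frac{\hat\omega\,d\hat\omega}{e^{\pi\hat\omega}-1}=\frac16 ,
$$

which is the limit of $(d-2)/[2(3d+2)]$.

## 7 Conclusions

The vacuum law and the light-like laws of [4] are two ends of a single expansion (1.4). The crossover occurs at $|\omega^2-k^2|\sim k^{4/N}$. The spectral function is given on both sides of the cone by (1.5), subject to (1.3) on the sphere.

On the cone, the planar amplitude measures the enthalpy. For curved horizons the leading term does not depend on the black hole. On the sphere, the black hole shows up in a subleading power and in the tunnelling rate (4.2).

**Discussion.** The proofs use only properties (A)–(C), so they extend to other backgrounds and fields whose radial equations have these properties. The series (1.4) is asymptotic, and we have not addressed its summability. We have also kept the background fixed, so our estimates do not cover the joint limit of large frequency and large black hole radius. Finally, we have excluded time-like momenta on the sphere. There the long-lived modes of [8, 11] lie exponentially close to the real axis, and a uniform formula would have to resolve them.

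## A Estimates on the background

**Properties (A)–(C).** Let $\zeta=z^{d-2}$. The function

$$
-\frac{\partial_zf}{z}=-2\kappa+d\mu\zeta-(2d-2)q^2\zeta^2
$$

is concave in $\zeta$ and non-negative at the horizon. For $\kappa=-1$ it is positive at $\zeta=0$. For $\kappa=0$ it is positive at small $\zeta>0$, because a horizon requires $\mu>0$. In both cases it is positive on $(0,z_h)$, so $H'=-f\partial_zf>0$.

For $\kappa=1$, the function $H/z^2=-1+\mu\zeta-q^2\zeta^2$ is concave, negative at the boundary and positive at the horizon. It has exactly one zero in between, where it is strictly increasing. Thus $-\partial_zf>0$ at that point, and by concavity from there up to the horizon. This proves (C). Concavity also shows that the horizon is at most a double zero of $f$.

The function $z(x)$ solves $z'=f(z)$ with $z(0)=0$, so it is holomorphic near every point of $[0,\infty)$. Near a simple or a double zero of $f$ we have, respectively,

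$$
x=-\frac{\log(z_h-z)}{4\pi T}+\dots,\qquad\qquad x=\frac{c}{z_h-z}+c'\log(z_h-z)+\dots,
$$

with $c>0$ and holomorphic remainders. Inverting these relations shows that $z(x)$ is holomorphic for large $|x|$ with $|\arg x|\le\pi/4$. There $f$ is exponentially small in the first case and $O(|x|^{-2})$ in the second. The potential $V$ is $f$ times a function regular at the horizon. Narrowing the sector to cover the remaining compact segment gives (A) and (B).

**Proof of (2.3).** By (B) and Cauchy's estimate, we can choose $X$ so that $L^2|f|\le\frac12$ and $L^2|x\,df/dx|\le\frac12$ for $|x|\ge X$ in a narrower sector. For $\kappa=1$ we also take $X>x_*$.

For $r\ge X$, the function $Q=\omega^2-k^2f$ obeys $|Q|\ge\omega^2/2$ and $|xQ'/Q|\le1$. It is positive on the real axis, and $\partial_\theta\arg Q=\operatorname{Re}(xQ'/Q)$. Hence $|\arg Q|\le\theta$, and both parts of (2.3) follow. For $\kappa\le0$, the same argument at $k=\omega$ gives $|\arg H|\le\theta$.

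Now take $r\le X$ and $\kappa\le0$. By (A) and (C), $xH'/H$ is holomorphic near $[0,X]$ and positive on this segment. For small $\theta$ it follows that $c\theta\le\arg H\le C\theta$. At fixed $\theta$ we then have $\operatorname{Im}H\ge c|H|\ge cr^n$. Since $p^2$ is real,

$$
0\le\arg Q\le\pi,\qquad |Q|\ge k^2\operatorname{Im}H\ge ck^2r^n,\qquad |p^2|\le|Q|+k^2|H|\le C|Q| .
$$

These inequalities imply (2.3).

Finally take $r\le X$ and $\kappa=1$, so that $p^2\le0$. Choose a small $\delta>0$ with $H'>0$ on $[x_*-\delta,X]$. On this interval

$$
\operatorname{Im}H(re^{i\theta})=\theta\,rH'(r)+O(\theta^2)\ge c\theta,
$$

and the preceding argument applies. For $r\le x_*-\delta$, the function $H/x^2$ is strictly negative on the real axis, so $\arg H=\pi+O(\theta)$ on the ray. Both terms of $Q=p^2+k^2H$ then lie in a narrow sector around the negative axis, which again gives (2.3).
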